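# A leading-term proof of the Brylinski basis theorem for the basic representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Govindarajan, Sharma and Viswanath proved that the dominant weight spaces of the basic representation form an irreducible Verma module over the $\mathcal W$-algebra, and that its PBW basis is compatible with the Brylinski filtration. We give a short proof for all simply-laced types. In the principal realization the filtration is the degree of polynomials, and the leading terms of the PBW vectors are linearly independent by one Jacobian computation. The theorem then follows by counting dimensions.

## 1. The theorem

Let $\bar{\mathfrak g}$ be a complex simple Lie algebra of type $A$, $D$ or $E$, with rank $\ell$, Cartan subalgebra $\mathfrak h$, roots $\Delta$, Coxeter number $h$ and degrees $d_1\le\dots\le d_\ell$. Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form with $(\alpha|\alpha)=2$ for roots. Let $V$ be the vertex algebra of the root lattice. Its weight-one subspace is $\bar{\mathfrak g}$. Put
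$$\mathcal W=\{X\in V: J_{(0)}X=0\text{ for all }J\in\bar{\mathfrak g}\}.$$
This vertex algebra is freely generated by elements $\omega^1,\dots,\omega^\ell$ of weights $d_1,\dots,d_\ell$ [FF, FKRW]. Fix any such generators.

On a module, we write the field of an element $X$ of weight $d$ as $\sum_nX_nz^{-n-d}$. A *PBW word* is a possibly empty product
$$\omega_I=\omega^{p_1}_{-n_1}\cdots\omega^{p_k}_{-n_k},$$
where $p_1\ge\dots\ge p_k$, the $n_j$ are positive integers, and $n_j\ge n_{j+1}$ whenever $p_j=p_{j+1}$. Put $|I|=\sum n_j$ and $d(I)=\sum d_{p_j}$. The number of PBW words with $|I|=n$ is $\pi(n)$, where
$$\sum_n\pi(n)q^n=\prod_{j\ge1}(1-q^j)^{-\ell}.$$

Let $\mathfrak g$ be the untwisted affine algebra of $\bar{\mathfrak g}$, with null root $\delta$. Let $L(\Lambda_0)$ be its basic representation, with highest weight vector $v$. The principal realization, recalled in §2, makes $L(\Lambda_0)$ a $\mathcal W$-module. The invariants of the finite Cartan subalgebra of $\mathfrak g$ form the space
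$$Z=\bigoplus_{n\ge0}Z_n,\qquad Z_n=L(\Lambda_0)_{\Lambda_0-n\delta}.$$
Let $\mathfrak s^+$ be the positive part of the principal Heisenberg subalgebra of $\mathfrak g$. The *Brylinski filtration* [S] is
$$F^d=\{f\in L(\Lambda_0):x^{d+1}f=0\text{ for all }x\in\mathfrak s^+\}.$$

**Theorem.**

(a) *The $\mathcal W$-submodule generated by $v$ is $Z$.*

(b) *$Z$ is isomorphic to a Verma module of $\mathcal W$, and is irreducible.*

(c) *The vectors $\omega_Iv\in Z_{|I|}$ form a Brylinski-compatible basis of $Z$. More precisely, those with $d(I)\le d$ form a basis of $Z\cap F^d$.*

### Previous proofs

In type $A$ this is the main theorem of Govindarajan, Sharma and Viswanath [GSV1, Theorem 2 and Corollary 3]. They pass to a second realization of $L(\Lambda_0)$ and prove irreducibility using the representation theory of $\mathcal W_{1+\infty}$ [FKRW].

In [GSV2] they extend the theorem to all simply-laced types. That proof uses Drinfeld–Sokolov reduction, Arakawa's character formula for irreducible $\mathcal W$-modules [A], the Kac–Kazhdan criterion and Wakimoto modules.

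Both proofs of (c) need the Hilbert series of the filtration in advance. This comes from Slofstra's theorem [S], which rests on a cohomology vanishing theorem, and from Viswanath's formula [V], which rests on Cherednik's Macdonald–Mehta identity.

### What is new

The proof below uses none of those tools. It obtains the basis and its compatibility at once by computing leading terms. Irreducibility follows from the same computation in the dual module. Apart from the existence of the generators, which is part of the statement, the inputs are the standard facts in §2.

The Hilbert series becomes a consequence, and the argument also applies to the non-dominant weight spaces (§5). We do not reprove the additional results of [GSV2], namely the label of the highest weight and the results on general Fock modules.

Several devices are borrowed. Taking gradients of invariants at a Coxeter eigenvector is the classical way to compute the exponents [H, §3.19]. Jacobian arguments for Taylor coefficients of invariants are familiar from arc spaces. The translation in Lemma 3 is a "dilaton shift", used in a similar way for $\mathcal W$-constraints in [LYZ] and [BBCCN]. The elements $C_k$ in Lemma 1 are due to I. Frenkel; see [BM, Example 2.2].

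## 2. Standard facts

**(A) Reflection groups** [H, Chapter 3]. We have $2\le d_p\le h$. If $P_1,\dots,P_\ell$ are algebraically independent homogeneous Weyl invariants of degrees $d_1,\dots,d_\ell$, their Jacobian is a nonzero multiple of $\prod_{\alpha>0}\alpha$.

For a Coxeter element $\sigma$ and $r\in\frac1h\mathbb Z$, put $\mathfrak h_r=\ker(\sigma-e^{-2\pi ir})\subset\mathfrak h$. Then $\mathfrak h_0=0$, and $\mathfrak h_{1/h}$ contains a *regular* vector, that is, one orthogonal to no root.

**(B) The lattice vertex algebra** [BM, §2]. The Heisenberg subalgebra $\mathcal H\subset V$ is the polynomial ring generated by the $a_{(-k)}$, for $a\in\mathfrak h$ and $k\ge1$. The field of a monomial $\prod_j a^j_{(-k_j)}$ is the normally ordered product of the fields $\partial_z^{k_j-1}a^j(z)/(k_j-1)!$.

The algebra $\mathcal W$ lies in $\mathcal H$, contains the conformal vector, and is fixed pointwise by the Weyl group. For root vectors with $(E_\alpha|E_{-\alpha})=1$,
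$$Y(E_\alpha,z)E_{-\alpha}=z^{-2}\exp\Big(\sum_{j\ge1}\alpha_{(-j)}z^j/j\Big)|0\rangle.\tag{1}$$

**(C) Twisted modules** [BK]. In a $\sigma$-twisted $\mathcal H$-module, modes are indexed by $\frac1h\mathbb Z$. For $a\in\mathfrak h$, the mode $a_r$ depends only on the component of $a$ in $\mathfrak h_r$. For $a\in\mathfrak h_s$, homogeneous $U\in\mathcal H$ and $k\in\mathbb Z$, the defining Borcherds identity [BK, Remark 3.1] reads
$$\sum_{j\ge0}\binom sj(a_{(j-k)}U)_{-n}=\sum_{j\ge0}(-1)^j\binom{-k}j\Big(a_{s-k-j}U_{k+j-s-n}-(-1)^kU_{-s-j-n}\,a_{s+j}\Big).\tag{2}$$

The *$\sigma$-twisted Fock module* $M$ is generated under the $a_r$ by a nonzero vector $1$ that is killed by all $a_r$ with $r>0$. It is the polynomial ring in the variables $a_{-r}$, where $r>0$ and $a$ runs over a basis of $\mathfrak h_{-r}$. These modes act by multiplication. The $a_r$ with $r>0$ span the same space of operators as the first partial derivatives.

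The graded dual $M'$ is a $\sigma^{-1}$-twisted module [DLM, Lemma 3.7], with
$$\langle Y(X,z)\phi,f\rangle=\big\langle\phi,\;Y\big(e^{zL_1}(-z^{-2})^{L_0}X,z^{-1}\big)f\big\rangle.\tag{3}$$

**(D) The principal realization** [KKLW; L; K, Chapter 14]. Lift $\sigma$ to an inner automorphism of $\bar{\mathfrak g}$ and of $V$. Then $M$ extends to a $\sigma$-twisted $V$-module. The modes $J_r$ of elements $J\in\bar{\mathfrak g}$, together with $\mathrm{id}$ and $L_0$, realize $\mathfrak g$, and $M=L(\Lambda_0)$ with $v=1$. In this realization:

- $\mathfrak s^+$ is spanned by the $a_r$ with $a\in\mathfrak h$ and $r>0$.
- The Cartan subalgebra of $\mathfrak g$ is spanned by $\mathrm{id}$, $L_0$ and the $J_0$ with $\sigma J=J$.
- The root $\delta$ vanishes on $\mathrm{id}$ and on these $J_0$, and $\delta(L_0)=-1$.

Finally, the weight $\Lambda_0-n\delta$ has multiplicity $\pi(n)$ [K, §12.13].

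## 3. Leading terms

In this section $\sigma$ is any Coxeter element and $M$ is its twisted Fock module. Let $M_{\le i}$ be the space of polynomials of degree at most $i$, where every variable has degree one. The *leading form* of a nonzero polynomial is its homogeneous part of highest degree.

Define a ring homomorphism $\mathcal H\to S(\mathfrak h)=\mathbb C[\mathfrak h]$, written $X\mapsto\overline X$, by
$$a_{(-1)}\mapsto a,\qquad a_{(-k)}\mapsto0\quad(k\ge2).$$
It is Weyl-equivariant and sends weight $d$ to degree $d$. So $P_p:=\overline{\omega^p}$ is a homogeneous Weyl invariant of degree $d_p$.

The first lemma is known from the construction of the generators. We give a direct proof that works for every choice of them.

**Lemma 1.** *The polynomials $P_1,\dots,P_\ell$ are algebraically independent.*

*Proof.* Under the bar map, the creation part of $a(z)$ becomes the constant $a$, and its derivatives become zero. The annihilation part involves only negative powers of $z$. Hence, by (B), $\overline{Y(X,z)U}$ equals $\overline X\,\overline U$ plus negative powers of $z$, for all $X,U\in\mathcal H$. Since the $\omega^p$ strongly generate $\mathcal W$, the image of $\mathcal W$ lies in $R=\mathbb C[P_1,\dots,P_\ell]$.

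Let $\{A^i\}$ and $\{B^i\}$ be dual bases of $\bar{\mathfrak g}$, and put $C_k=\sum_iA^i_{(1-k)}B^i$. Each $J_{(0)}$ is a derivation of $V$ and the tensor $\sum A^i\otimes B^i$ is invariant, so $C_k\in\mathcal W$.

Compute $C_k$ using a basis of $\mathfrak h$ and the root vectors. For $k\ge3$ the terms from $\mathfrak h$ vanish under the bar map, and (1) gives
$$\overline{C_k}=\frac1{k!}\sum_{\alpha\in\Delta}\alpha^k.$$
Thus $R$ contains all power sums of the elements $\alpha^3$. By Newton's identities, $\prod_{\alpha\in\Delta}(T^3-\alpha^3)\in R[T]$. Every root is therefore integral over $R$. The roots span $\mathfrak h$, so $R$ has transcendence degree $\ell$. ∎

Given $P\in S(\mathfrak h)$, make the substitution
$$a\mapsto\sum_{r>0}a_{-r}z^r\qquad(a\in\mathfrak h),$$
and let $P[n]\in M$ be the coefficient of $z^n$ in the result. If $P$ is homogeneous of degree $d$, so is $P[n]$. The next lemma says that, to leading order, a mode acts by multiplication.

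**Lemma 2.** *If $X\in\mathcal H$ has weight $d$, $n\in\frac1h\mathbb Z$ and $f\in M_{\le i}$, then*
$$X_{-n}f\equiv\overline X[n]\,f\pmod{M_{\le i+d-1}}.$$
*In particular, the modes of $X$ raise degree by at most $d$.*

*Proof.* Use induction on $d$, the case $d=0$ being trivial. By linearity, assume that $X=a_{(-k)}U$, where $k\ge1$, $U$ has weight $d-k$, and $a\in\mathfrak h_s$ with $0<s<1$. Apply (2) to $f$ and work modulo $M_{\le i+d-1}$.

On the left, $a_{(j-k)}U$ has weight $d-j$. By induction only the term $j=0$ survives, and it is $X_{-n}f$.

On the right, the terms containing $a_{s+j}$ drop out, because $a_{s+j}$ lowers degree. The remaining terms have degree at most $i+d-k+1$. If $k\ge2$ they also drop out, and $\overline X=0$, as required. If $k=1$, their sum is
$$\sum_{r>0}a_{-r}U_{r-n}f\equiv\sum_{r>0}a_{-r}\,\overline U[n-r]\,f=(a\overline U)[n]\,f=\overline X[n]\,f.\qquad∎$$

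The main point is the next lemma. In type $A_1$, with $P=a^2$ and $y_j=a_{-j/2}$, it says that
$$P[1]=y_1^2,\qquad P[2]=2y_1y_3,\qquad P[3]=2y_1y_5+y_3^2,\qquad\dots$$
are algebraically independent. One sees this by linearizing at $(y_1,y_3,y_5,\dots)=(1,0,0,\dots)$. The general proof is the same.

**Lemma 3.** *The polynomials $P_p[n]$, for $1\le p\le\ell$ and integers $n\ge1$, are algebraically independent.*

*Proof.* Choose a regular vector $\xi\in\mathfrak h_{1/h}$. Put $m_p=d_p-1$, and let $b^p=\nabla P_p(\xi)\in\mathfrak h$ be the gradient of $P_p$ at $\xi$. By Lemma 1 and (A), the $b^p$ form a basis of $\mathfrak h$.

The map $\nabla P_p$ commutes with $\sigma$ and is homogeneous of degree $m_p$. Hence $b^p\in\mathfrak h_{m_p/h}$. Since $0<m_p<h$, the ring $M$ is the polynomial ring in the variables
$$x_{p,n}=b^p_{m_p/h-n}\qquad(1\le p\le\ell,\ n\ge1).$$

Let $\tau$ be the automorphism of $M$ that sends $a_{-1/h}$ to $a_{-1/h}+(a|\xi)$ and fixes $a_{-r}$ for $r\ne1/h$. This is well defined, because $\xi$ is orthogonal to every eigenspace of $\sigma$ except $\mathfrak h_{-1/h}$. It adds $(a|\xi)z^{1/h}$ to the series substituted for $a$. By Taylor's formula,
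$$P_p(z^{1/h}\xi+y)=z^{d_p/h}P_p(\xi)+z^{m_p/h}(b^p|y)+(\text{terms of degree}\ge2\text{ in }y).$$
Substituting and taking the coefficient of $z^n$, we find constants $c_{p,n}$ with
$$\tau(P_p[n])-c_{p,n}=x_{p,n}+(\text{terms of degree}\ge2).\tag{4}$$

Now evaluate any nonzero polynomial at the elements (4). The lowest-degree part of the result is the lowest-degree part of that polynomial evaluated at the $x_{p,n}$, so it is nonzero. Hence the elements (4) are algebraically independent, and so are the $P_p[n]$. ∎

**Proposition 4.** *For every nonzero $f\in M$, the vectors $\omega_If$ are linearly independent. Moreover, for every nontrivial finite linear combination,*
$$\deg\sum_Ic_I\,\omega_If=\deg f+\max\{d(I):c_I\ne0\}.$$

*Proof.* Let $f^{\rm top}$ be the leading form of $f$, and put $P_I=\prod_jP_{p_j}[n_j]$. By Lemma 2, $\omega_If$ has degree at most $\deg f+d(I)$, and its component of that degree is $P_If^{\rm top}$.

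Distinct PBW words give distinct monomials $P_I$ in the $P_p[n]$. By Lemma 3, and because $M$ is a domain, the $P_If^{\rm top}$ are linearly independent. So the terms of highest degree cannot cancel. ∎

## 4. Proof of the Theorem

Identify $L(\Lambda_0)$ with $M$ as in (D).

**Step 1: the filtration is the degree.** The elements of $\mathfrak s^+$ act as the directional derivatives $\partial_x$. Hence $M_{\le d}\subset F^d$. Conversely, if $f$ has degree $e>d$, then $\partial_x^ef=e!\,f^{\rm top}(x)$ is nonzero for some $x$, so $f\notin F^d$. Thus $F^d=M_{\le d}$.

**Step 2: proof of (a) and (c).** Let $X\in\mathcal W$. For $J\in\bar{\mathfrak g}$ with $\sigma J=J$, the commutator formula gives
$$[J_0,X_n]=(J_{(0)}X)_n=0,\qquad[L_0,X_n]=-nX_n.$$
So $X_n$ shifts $\mathfrak g$-weights by $n\delta$. Therefore $Z$ is a $\mathcal W$-submodule, and so is the sum $C$ of all other weight spaces. Also $\omega_Iv\in Z_{|I|}$.

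By Proposition 4, the $\pi(n)$ vectors $\omega_Iv$ with $|I|=n$ are linearly independent. Since $\dim Z_n=\pi(n)$, they form a basis of $Z_n$. This proves (a).

By Step 1 and the degree formula in Proposition 4, a combination of the $\omega_Iv$ lies in $F^d$ exactly when all its terms have $d(I)\le d$. This proves (c).

**Step 3: $Z$ is a Verma module.** By Step 2, for $X\in\mathcal W$ we have $X_nv=0$ for $n>0$, and $X_0v=\chi(X)v$ for a scalar $\chi(X)$. The Verma module $\mathbf M(\chi)$ is the universal module generated by a vector $u$ with these properties [A, §5.1]. So there is a homomorphism $\mathbf M(\chi)\to Z$ sending $\omega_Iu$ to $\omega_Iv$. As the $\omega_Iv$ form a basis, it is an isomorphism provided the $\omega_Iu$ span $\mathbf M(\chi)$.

Spanning is the easy half of the PBW theorem, and we recall the argument. Let $G^d$ be the span of all vectors $\omega^{p_1}_{k_1}\cdots\omega^{p_m}_{k_m}u$, in any order and with any integers $k_j$, such that $\sum d_{p_j}\le d$. By strong generation, a mode of an element of $\mathcal W$ of weight $e$ maps $G^d$ into $G^{d+e}$. In particular, the $G^d$ exhaust $\mathbf M(\chi)$.

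The commutator $[\omega^p_k,\omega^{p'}_{k'}]$ is a combination of modes of elements of weight less than $d_p+d_{p'}$. So the factors of a word in $G^d$ may be reordered modulo $G^{d-1}$. A factor with $k_j\ge0$, once moved to the right, acts on $u$ by a scalar, so a word containing one lies in $G^{d-1}$. By induction on $d$, the $\omega_Iu$ span.

**Step 4: $Z$ is irreducible.** By (3), $a_r$ acts on $M'$ as minus the transpose of $a_{-r}$. The functional $f\mapsto f(0)$ is therefore killed by the $a_r$ with $r>0$. Under the $a_{-r}$ it generates all Taylor coefficient functionals, which span $M'$. Thus $M'$ is the twisted Fock module of the Coxeter element $\sigma^{-1}$, and Proposition 4 applies to it.

Since $\mathcal W$ is stable under $L_0$ and $L_1$, formula (3) also shows that the annihilator of a $\mathcal W$-submodule of $M$ is a $\mathcal W$-submodule of $M'$.

Let $N\subsetneq Z$ be a submodule. It is $L_0$-stable, so $N=\bigoplus N_n$ with $N_n\subset Z_n$. By (a), $N_0=0$. Hence the submodule
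$$(N\oplus C)^\perp=\bigoplus_{n\ge0}(Z_n/N_n)^*\subset M'$$
contains a nonzero $\phi\in Z_0^*$. By Proposition 4, the $\omega_I\phi$ with $|I|=n$ are $\pi(n)$ linearly independent elements of $(Z_n/N_n)^*$. Since $\dim Z_n=\pi(n)$, we get $N_n=0$ for all $n$. This completes the proof of (b), and of the Theorem. ∎

## 5. Two consequences

**Corollary 5.** *Inside $\operatorname{gr}M\cong M$, the space $\operatorname{gr}Z$ is the polynomial subalgebra freely generated by the $P_p[n]$, for $1\le p\le\ell$ and $n\ge1$. In particular,*
$$\sum_{d,n\ge0}\dim\frac{Z_n\cap F^d}{Z_n\cap F^{d-1}}\;t^dq^n=\prod_{p=1}^{\ell}\prod_{n\ge1}\frac1{1-t^{d_p}q^n}.$$

*Proof.* The leading forms of the compatible basis $\{\omega_Iv\}$ are exactly the monomials $P_I$. ∎

Slofstra's theorem [S, Theorem 2.2] identifies the coefficient of $q^n$ on the left with Lusztig's $t$-analogue $m^{\Lambda_0}_{\Lambda_0-n\delta}(t)$. Combined with that theorem, Corollary 5 reproves the product formula of [V, Corollary 2] without Cherednik's identity.

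**Corollary 6.** *Let $\mu$ lie in the affine Weyl group orbit of $\Lambda_0$, and let $v_\mu\ne0$ have weight $\mu$. Then $Z^\mu=\bigoplus_{n\ge0}L(\Lambda_0)_{\mu-n\delta}$ is an irreducible Verma module of $\mathcal W$. The vectors $\omega_Iv_\mu$ with $\deg v_\mu+d(I)\le d$ form a basis of $Z^\mu\cap F^d$.*

*Proof.* The affine Weyl group fixes $\delta$ and preserves weight multiplicities. So $\mu-n\delta$ has multiplicity $\pi(n)$ for $n\ge0$ and multiplicity zero for $n<0$. Proposition 4 holds for every nonzero vector. Steps 2–4 therefore apply with $v_\mu$ in place of $v$, with all degrees shifted by $\deg v_\mu$. ∎
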